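\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cly}{\mathcal{Y}}
\newcommand{\Zp}{\mathbb{Z}_+^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bk}{\bm{k}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dmt}{D_{m,T^*}}
\newcommand{\dsp}{\mathcal{D}_{m,T^*}}
\newcommand{\cmt}{C_{m,T}}
\newcommand{\lnt}{l^2(\mathbb{Z}_+^n,\mathcal{D}_{m,T^*})}
\newcommand{\arv}{H^2_n}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{\sc Remark}

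\begin{document}

\title[Characteristic functions of hypercontractions]{Characteristic functions of hypercontractions: a short proof of the model theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharjee, Das and Sarkar attached an explicit characteristic function to every pure commuting $m$-hypercontraction. They proved that it is a partially isometric multiplier from a Drury-Arveson space onto the orthogonal complement of the model space in a weighted Bergman space, that it is a complete unitary invariant, and that it is the product of a universal multiplier and a transfer function. We derive all of this from one telescoping series and one identity between operator rows. The proof uses no dilation theorem and no realization theory. The dilation of a pure hypercontraction is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

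The model theory of Sz.-Nagy and Foias \cite{NF} describes a pure contraction in two steps. First the contraction is realized as the compression of the shift to a co-invariant subspace of a vector-valued Hardy space. Then the complement of this subspace is identified as the range of an explicit multiplier, the characteristic function. For hypercontractions, weighted Bergman spaces replace the Hardy space. The first step was carried out by Agler \cite{Ag} in one variable and by M\"uller and Vasilescu \cite{MV} in several.

The second step was taken in \cite{BES} for commuting row contractions, and was studied for hypercontractions by Olofsson \cite{Ol}, Ball and Bolotnikov \cite{BB1} and Eschmeier \cite{Es}. Our subject is the form given to it by Bhattacharjee, Das and Sarkar \cite{BDS}. There are now versions for other weights \cite{BDRS}, for noncommuting tuples \cite{BB3} and for kernels with a complete Nevanlinna-Pick factor \cite{BJ}. The existence of \emph{some} partially isometric multiplier with the required range follows from Beurling-Lax-Halmos theorems \cite{CHS}, and for admissible pairs of kernels it is equivalent to such a theorem \cite{GLTZ}. The content of the theorem in \cite{BDS} is that one particular formula produces such a multiplier. The purpose of this note is to prove that theorem quickly and from the definitions.

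Let us fix the notation and state the result. Throughout, $m,n\geq 1$ are integers and $\Bn$ is the open unit ball of $\mathbb{C}^n$. For $\bk\in\Zp$ put
\[
\rho_p(\bk)=\frac{(p+|\bk|-1)!}{\bk!\,(p-1)!}\quad(p\geq 1),\qquad \rho_0(\bk)=\delta_{\bk,\bm 0}.
\]
For a Hilbert space $\cly$ and $p\geq1$, the weighted Bergman space $\bH_p(\Bn,\cly)$ consists of the $\cly$-valued analytic functions $f=\sum a_{\bk}z^{\bk}$ on $\Bn$ with $\|f\|^2=\sum\|a_{\bk}\|^2/\rho_p(\bk)<\infty$. The case $p=1$ is the Drury-Arveson space $\arv(\cly)$.

A commuting tuple $T=(T_1,\ldots,T_n)$ on a Hilbert space $\clh$ is also regarded as a row operator $\clh^n\to\clh$. Points $\z,\w\in\Bn$ give rise to the rows $Z=(z_1I_{\clh},\ldots,z_nI_{\clh})$ and $W=(w_1I_{\clh},\ldots,w_nI_{\clh})$. Set
\[
\sigma_T(X)=\sum_{i=1}^nT_iXT_i^*,\qquad \Delta_p=(I_{\clb(\clh)}-\sigma_T)^p(I_{\clh})\qquad(p\geq 0).
\]
The tuple $T$ is an \textit{$m$-hypercontraction} if $\Delta_1\geq0$ and $\Delta_m\geq 0$, and it is \textit{pure} if $\sigma_T^j(I_{\clh})\to0$ strongly. Write $\dmt=\Delta_m^{1/2}$ and $\dsp=\overline{\ran}\,\dmt$, and define
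\[
\cmt h=\Big(\sqrt{\rho_{m-1}(\bk)}\,\dmt T^{*\bk}h\Big)_{\bk\in\Zp},\qquad
(\Pi_mh)(\z)=\dmt(I-ZT^*)^{-m}h
\]
for $h\in\clh$. A \textit{characteristic triple} $(\cle,B,D)$ of $T$ consists of a Hilbert space and two operators for which
\begin{equation}\label{eq-U}
U=\begin{bmatrix}T^*&B\\ \cmt&D\end{bmatrix}:\clh\oplus\cle\to\clh^n\oplus\lnt
\end{equation}
is unitary. If $D_{\bk}:\cle\to\dsp$ are the entries of the column $D$, the associated \textit{characteristic function} is
\begin{equation}\label{eq-Phi}
\Phi_T(\z)=\sum_{\bk\in\Zp}\sqrt{\rho_{m-1}(\bk)}\,D_{\bk}z^{\bk}+\dmt(I-ZT^*)^{-m}ZB\qquad(\z\in\Bn).
\end{equation}

Let $T$ be a pure $m$-hypercontraction. The main theorem of \cite{BDS} (Theorem 3.1 there, Theorem \ref{thm-model} here) says that, for every characteristic triple, $\Phi_T$ is a partially isometric multiplier from $\arv(\cle)$ to $\bH_m(\Bn,\dsp)$ and
\[
\Phi_T\arv(\cle)=\bH_m(\Bn,\dsp)\ominus\Pi_m\clh .
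\]
We prove it together with its companions \cite[Theorems 2.1, 2.2, 3.2 and 5.1]{BDS}. These say that characteristic triples exist and are essentially unique (Theorem \ref{thm-triple}), that $\Phi_T$ is a complete unitary invariant (Theorem \ref{thm-inv}), and that $\Phi_T$ is a universal multiplier $\Psi_m$ times the transfer function of $U$ (Theorem \ref{thm-fact}).

We know of two earlier routes to the main theorem. Both start from the dilation theorem of \cite{MV}. In \cite{BDS}, that theorem and a recursion for $\rho_m(\bk)$ show that the first column of $U$ is isometric. The product $\Phi_T(\z)\Phi_T(\w)^*$ is then split into four terms, which are evaluated from the entries of $UU^*=I$ and recombined. The shorter route is found in Eschmeier's paper \cite{Es} (see also \cite{BB2,BJ}). One passes to the transfer function of $U$, which is a multiplier into an auxiliary Drury-Arveson space, applies the kernel formula for transfer functions, and carries the result back to $\bH_m(\Bn,\dsp)$ by a second multiplier.

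We need neither the expansion nor the auxiliary space. With $G_T(\z)=\dmt(I-ZT^*)^{-m}$, the definitions of $\cmt$ and $\Phi_T$ amount to the two entries of
\[
\begin{bmatrix}G_T(\z)Z&\Psi_m(\z)\end{bmatrix}U=\begin{bmatrix}G_T(\z)&\Phi_T(\z)\end{bmatrix}.
\]
Multiplying this identity by its adjoint removes $U$, and what remains says that $\begin{bmatrix}\Pi_m&M_{\Phi_T}\end{bmatrix}$ is a co-isometry. Nor do we assume the dilation theorem. A single telescoping series, used $m-1$ times, shows that the first column of $U$ is isometric. Used once more, it shows that $\Pi_m$ is isometric. Beyond this, only the binomial series and the reproducing property are required.

The devices themselves are classical. The row identity is the ``lurking isometry'' relation of interpolation theory \cite{AM,BTV}, read from the colligation to the kernel. For $\Psi=I$, Lemma \ref{lem-row} below is the familiar kernel formula for transfer functions. The first entry of the row identity appears for $n=1$ in \cite[Section 3]{BB2}, and sums like those in Lemma \ref{lem-sum} go back to \cite{Ag,MV}. What we contribute is the shortcut: the row argument applies to $\Phi_T$ itself, although $\Phi_T$ is not given as a transfer function, and the two isometries it needs come from the same elementary sum.

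Section \ref{sec-prel} contains the telescoping argument and Section \ref{sec-char} the main theorem. The factorization, which plays no part in the proof, is deduced in Section \ref{sec-fact}.

\section{Preliminaries and a telescoping series}\label{sec-prel}

For a scalar positive definite kernel $K$ on $\Bn$, let $\clh_K(\cly)$ be the Hilbert space of $\cly$-valued functions with reproducing kernel $KI_{\cly}$. Thus the functions $K(\cdot,\w)\eta$, with $\w\in\Bn$ and $\eta\in\cly$, have dense span, and $\la f,K(\cdot,\w)\eta\ra=\la f(\w),\eta\ra$. Put
\[
K_p(\z,\w)=(1-\la\z,\w\ra)^{-p}=\sum_{\bk\in\Zp}\rho_p(\bk)z^{\bk}\bar w^{\bk}\qquad(p\geq0),
\]
so that $\bH_p(\Bn,\cly)=\clh_{K_p}(\cly)$ for $p\geq1$. If $T$ is an $m$-hypercontraction, then $\|ZT^*\|\leq\|\z\|<1$. The binomial series and the multinomial theorem give the norm convergent expansion
\begin{equation}\label{eq-binom}
(I-ZT^*)^{-p}=\sum_{j=0}^\infty\sum_{|\bk|=j}\rho_p(\bk)z^{\bk}T^{*\bk}\qquad(p\geq 0).
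\end{equation}

Purity enters the paper only through the following lemma.

\begin{Lemma}\label{lem-sum}
Let $T$ be a pure $m$-hypercontraction on $\clh$. For $0\leq r\leq m$ and $h\in\clh$,
\[
\sum_{\bk\in\Zp}\rho_r(\bk)\,\|\dmt T^{*\bk}h\|^2=\la\Delta_{m-r}h,h\ra .
\]
\end{Lemma}

\begin{proof}
The case $r=0$ is the definition of $\dmt$, so let $r\geq1$. Put $a_p(j)=\la\sigma_T^j(\Delta_p)h,h\ra$. Then $a_{p+1}(j)=a_p(j)-a_p(j+1)$. By purity the sequence $a_0$ tends to zero, and hence so does every $a_p$. Telescoping gives
\[
a_p(i)=\sum_{j=0}^\infty a_{p+1}(i+j)\qquad(i,p\geq0),
\]
and $r$ applications of this formula give
\[
\la\Delta_{m-r}h,h\ra=a_{m-r}(0)=\sum_{j_1=0}^\infty\cdots\sum_{j_r=0}^\infty a_m(j_1+\cdots+j_r).
\]
Since the $T_i$ commute,
\[
a_m(j)=\sum_{|\bk|=j}\frac{j!}{\bk!}\,\|\dmt T^{*\bk}h\|^2\geq 0,
\]
so the iterated series may be rearranged freely. The term $a_m(j)$ occurs in it $\binom{j+r-1}{j}$ times, and $\binom{j+r-1}{j}\frac{j!}{\bk!}=\rho_r(\bk)$ when $|\bk|=j$.
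\end{proof}

Take $r=m-1$. The lemma reads $\|\cmt h\|^2=\|h\|^2-\|T^*h\|^2$, so
\[
X_T=\begin{bmatrix}T^*\\ \cmt\end{bmatrix}:\clh\to\clh^n\oplus\lnt
\]
is an isometry. A characteristic triple is therefore the same thing as an isometry $Y=\left[\begin{smallmatrix}B\\D\end{smallmatrix}\right]$ of a Hilbert space $\cle$ onto $(\ran X_T)^\perp$. The inclusion map of $(\ran X_T)^\perp$ is one. If $Y$ and $Y'$ are two of them, then $\tau=Y^*Y'$ is unitary and $Y'=Y\tau$.

Now take $r=m$. By \eqref{eq-binom}, the Taylor coefficients of $\Pi_mh$ are $\rho_m(\bk)\dmt T^{*\bk}h$, so the lemma reads $\|\Pi_mh\|^2=\|h\|^2$. The same coefficients show that $\Pi_m^*(z^{\bk}\eta)=T^{\bk}\dmt\eta$ for $\eta\in\dsp$, whence $\Pi_m^*M_{z_i}=T_i\Pi_m^*$. This proves the following theorem, whose second part is the dilation theorem of \cite{Ag,MV} for pure tuples.

\begin{Theorem}\label{thm-triple}
Let $T$ be a pure $m$-hypercontraction on $\clh$.
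\begin{enumerate}
\item[\textup{(i)}] $T$ has a characteristic triple $(\cle,B,D)$. Every other one has the form $(\cle',B\tau,D\tau)$ for a unitary $\tau:\cle'\to\cle$.
\item[\textup{(ii)}] $\Pi_m:\clh\to\bH_m(\Bn,\dsp)$ is an isometry and $\Pi_mT_i^*=M_{z_i}^*\Pi_m$ for all $i$. Hence $T$ is unitarily equivalent to the compression of $(M_{z_1},\ldots,M_{z_n})$ to the model space $\clq_{m,T}=\Pi_m\clh$.
\end{enumerate}
\end{Theorem}

\section{Characteristic functions and analytic models}\label{sec-char}

The next lemma makes no reference to hypercontractions.

\begin{Lemma}\label{lem-row}
Let $K$ be a positive definite kernel on $\Bn$, and let $U:\clh\oplus\cle\to\clh^n\oplus\clf$ be a co-isometry. Let $G$, $\Phi$ and $\Psi$ be functions on $\Bn$ with values in $\clb(\clh,\cly)$, $\clb(\cle,\cly)$ and $\clb(\clf,\cly)$, respectively. Suppose that, for all $\z,\w\in\Bn$,
\begin{gather}
\Psi(\z)\Psi(\w)^*=(1-\la\z,\w\ra)K(\z,\w)I_{\cly},\label{eq-Psi}\\
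\begin{bmatrix}G(\z)Z&\Psi(\z)\end{bmatrix}U=\begin{bmatrix}G(\z)&\Phi(\z)\end{bmatrix}.\label{eq-row}
\end{gather}
Then $h\oplus f\mapsto G(\cdot)h+\Phi f$ is a co-isometry from $\clh\oplus\arv(\cle)$ onto $\clh_K(\cly)$.
\end{Lemma}

\begin{proof}
Multiply \eqref{eq-row} at $\z$ by the adjoint of \eqref{eq-row} at $\w$. Since $UU^*=I$ and $ZW^*=\la\z,\w\ra I$, we get
\begin{equation}\label{eq-gram}
\la\z,\w\ra G(\z)G(\w)^*+\Psi(\z)\Psi(\w)^*=G(\z)G(\w)^*+\Phi(\z)\Phi(\w)^*.
\end{equation}
Move the first term to the right and divide by $1-\la\z,\w\ra$. By \eqref{eq-Psi}, the result is
\begin{equation}\label{eq-kernel}
K(\z,\w)I_{\cly}=G(\z)G(\w)^*+K_1(\z,\w)\Phi(\z)\Phi(\w)^*.
\end{equation}
This says that the assignment
\[
K(\cdot,\w)\eta\longmapsto G(\w)^*\eta\oplus K_1(\cdot,\w)\Phi(\w)^*\eta
\]
preserves inner products. It therefore extends to an isometry $V:\clh_K(\cly)\to\clh\oplus\arv(\cle)$. Pairing $V^*(h\oplus f)$ with $K(\cdot,\w)\eta$ shows that its value at $\w$ is $G(\w)h+\Phi(\w)f(\w)$.
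\end{proof}

Let $T$ be a pure $m$-hypercontraction with a characteristic triple $(\cle,B,D)$, and let $U$ be the unitary \eqref{eq-U}. Define $G_T(\z):\clh\to\dsp$ and $\Psi_m(\z):\lnt\to\dsp$ by
\[
G_T(\z)=\dmt(I-ZT^*)^{-m},\qquad
\Psi_m(\z)(\eta_{\bk})_{\bk}=\sum_{\bk\in\Zp}\sqrt{\rho_{m-1}(\bk)}\,z^{\bk}\eta_{\bk}.
\]
By the Cauchy-Schwarz inequality, the series converges absolutely and $\Psi_m(\z)$ is bounded. Moreover $\Psi_m(\z)\Psi_m(\w)^*=K_{m-1}(\z,\w)I$, which is \eqref{eq-Psi} for $K=K_m$. By \eqref{eq-binom} with $p=m-1$,
\[
\Psi_m(\z)\cmt=\dmt(I-ZT^*)^{-(m-1)}=G_T(\z)-G_T(\z)ZT^*,
\]
while the definition \eqref{eq-Phi} reads
\[
\Psi_m(\z)D=\Phi_T(\z)-G_T(\z)ZB.
\]
These two equations are the two entries of \eqref{eq-row}. Since $G_T(\cdot)h=\Pi_mh$, Lemma \ref{lem-row} shows that $\Phi_T$ is a multiplier from $\arv(\cle)$ to $\bH_m(\Bn,\dsp)$ and that
\begin{equation}\label{eq-main}
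\Pi_m\Pi_m^*+M_{\Phi_T}M_{\Phi_T}^*=I.
\end{equation}
As $\Pi_m$ is an isometry, $M_{\Phi_T}M_{\Phi_T}^*$ is the orthogonal projection onto $(\Pi_m\clh)^\perp$. The main theorem is proved:

\begin{Theorem}\label{thm-model}
Let $T$ be a pure $m$-hypercontraction, and let $\Phi_T$ be the function \eqref{eq-Phi} associated with any characteristic triple $(\cle,B,D)$ of $T$. Then $\Phi_T$ is a partially isometric multiplier from $\arv(\cle)$ to $\bH_m(\Bn,\dsp)$, and
\[
\Phi_T\arv(\cle)=\bH_m(\Bn,\dsp)\ominus\clq_{m,T}.
\]
\end{Theorem}

Unitary invariance now follows in the customary way (cf.\ \cite{NF,BES,BDS}).

\begin{Theorem}\label{thm-inv}
Let $T$ on $\clh$ and $R$ on $\clh'$ be pure $m$-hypercontractions, with characteristic functions $\Phi_T$ and $\Phi_R$ coming from triples $(\cle,B,D)$ and $(\cle',B',D')$. Then $T$ and $R$ are unitarily equivalent if and only if $\Phi_T$ and $\Phi_R$ coincide, that is,
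\[
\Phi_R(\z)=\tau_*\Phi_T(\z)\tau\qquad(\z\in\Bn)
\]
for some unitaries $\tau:\cle'\to\cle$ and $\tau_*:\dsp\to\cld_{m,R^*}$.
\end{Theorem}

\begin{proof}
Let $u:\clh\to\clh'$ be a unitary with $uT_i=R_iu$ for all $i$. Then $u\dmt=D_{m,R^*}u$, so $u$ restricts to a unitary $\tau_*:\dsp\to\cld_{m,R^*}$. With $u_n=u\oplus\cdots\oplus u$ we have $\big(u_n\oplus(I\otimes\tau_*)\big)X_T=X_Ru$. Hence $(\cle,u_nB,(I\otimes\tau_*)D)$ is a characteristic triple of $R$, and by \eqref{eq-Phi} its characteristic function is $\tau_*\Phi_T$. By Theorem \ref{thm-triple}(i), $\Phi_R$ differs from this function by a constant unitary factor $\tau$ on the right.

Conversely, let $\Phi_R=\tau_*\Phi_T\tau$. The unitary $f\mapsto\tau_*f$ from $\bH_m(\Bn,\dsp)$ to $\bH_m(\Bn,\cld_{m,R^*})$ intertwines the shifts and maps $\Phi_T\arv(\cle)$ onto $\Phi_R\arv(\cle')$. By Theorem \ref{thm-model} it maps $\clq_{m,T}$ onto $\clq_{m,R}$, so it intertwines the compressed shifts. Now apply Theorem \ref{thm-triple}(ii).
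\end{proof}

\section{Universal multipliers and factorizations}\label{sec-fact}

Return to the setting of Lemma \ref{lem-row}, and write $U=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. Since $\|A\|\leq1$, we may define
\[
\tilde G(\z)=C(I-ZA)^{-1},\qquad \tilde\Phi(\z)=D+\tilde G(\z)ZB\qquad(\z\in\Bn).
\]
The first entry of \eqref{eq-row} gives $G=\Psi\tilde G$, and then the second gives
\begin{equation}\label{eq-fact}
\Phi=\Psi\tilde\Phi .
\end{equation}
Lemma \ref{lem-row} also applies to each factor. With $\clh=\{0\}$, $U=I_{\clf}$ and $\Phi=\Psi$, it says that $M_\Psi:\arv(\clf)\to\clh_K(\cly)$ is a co-isometry. With $K=K_1$ and the identity
\[
\begin{bmatrix}\tilde G(\z)Z&I_{\clf}\end{bmatrix}U=\begin{bmatrix}\tilde G(\z)&\tilde\Phi(\z)\end{bmatrix},
\]
it shows that $\tilde\Phi$ is a contractive multiplier from $\arv(\cle)$ to $\arv(\clf)$. For the unitary \eqref{eq-U} we obtain the following.

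\begin{Theorem}\label{thm-fact}
Let $T$ be a pure $m$-hypercontraction with a characteristic triple $(\cle,B,D)$. Then $\Phi_T=\Psi_m\tilde\Phi_T$, where
\[
\tilde\Phi_T(\z)=D+\cmt(I-ZT^*)^{-1}ZB\qquad(\z\in\Bn).
\]
The function $\tilde\Phi_T$ is a contractive multiplier from $\arv(\cle)$ to $\arv(\lnt)$, and $\Psi_m$ is a co-isometric multiplier from the latter space onto $\bH_m(\Bn,\dsp)$.
\end{Theorem}

\begin{Remark}
The general factorization theorem \cite[Theorem 4.2]{BDS}, due to Ball and Bolotnikov \cite{BB2} when $n=1$, was not used above. It is the case of radial weighted kernels in the following statement: if $\Psi$ and $K$ satisfy \eqref{eq-Psi}, then the contractive multipliers $\Theta$ from $\arv(\cle)$ to $\clh_K(\cly)$ are exactly the products $\Psi\tilde\Theta$, where $\tilde\Theta$ is a contractive multiplier from $\arv(\cle)$ to $\arv(\clf)$. This follows by reading the proof of Lemma \ref{lem-row} backwards, which is the standard argument of \cite{AM,BTV}.

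Indeed, such products are contractive because $M_\Psi$ is a co-isometry. Conversely, given $\Theta$, put $\clh=\clh_K(\cly)$ and $G(\z)h=\big((I-M_\Theta M_\Theta^*)^{1/2}h\big)(\z)$. Then \eqref{eq-kernel} holds with $\Phi=\Theta$, and hence so does \eqref{eq-gram}. Therefore
\[
W^*G(\w)^*\eta\oplus\Psi(\w)^*\eta\longmapsto G(\w)^*\eta\oplus\Theta(\w)^*\eta
\]
defines an isometry from a closed subspace $\clm$ of $\clh^n\oplus\clf$ into $\clh\oplus\cle$. Its direct sum with $I_{\clm^\perp}$ is the adjoint of a co-isometry $U:\clh\oplus(\cle\oplus\clm^\perp)\to\clh^n\oplus\clf$, and $U$ satisfies \eqref{eq-row} with $\Phi=\begin{bmatrix}\Theta&0\end{bmatrix}$. By \eqref{eq-fact}, we may take $\tilde\Theta(\z)=\tilde\Phi(\z)|_{\cle}$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, \emph{Hypercontractions and subnormality}, J. Operator Theory 13 (1985), 203--217.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Graduate Studies in Mathematics 44, Amer. Math. Soc., Providence, RI, 2002.

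\bibitem{BB1} J. A. Ball and V. Bolotnikov, \emph{Weighted Hardy spaces: shift invariant and coinvariant subspaces, linear systems and operator model theory}, arXiv:1405.2974.

\bibitem{BB2} J. A. Ball and V. Bolotnikov, \emph{Contractive multipliers from Hardy space to weighted Hardy space}, Proc. Amer. Math. Soc. 145 (2017), 2411--2425; arXiv:1209.3690.

\bibitem{BB3} J. A. Ball and V. Bolotnikov, \emph{Hardy-space function theory, operator model theory, and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space setting}, arXiv:1906.02814.

\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122, Birkh\"auser, Basel, 2001, 89--138.

\bibitem{BDRS} M. Bhattacharjee, B. K. Das, R. Debnath and S. Panja, \emph{$\mathcal{W}$-hypercontractions and their model}, arXiv:2205.11301.

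\bibitem{BDS} M. Bhattacharjee, B. K. Das and J. Sarkar, \emph{Hypercontractions and factorizations of multipliers in one and several variables}, J. Operator Theory 88 (2022), 479--510. Theorem numbers refer to arXiv:1812.08143.

\bibitem{BES} T. Bhattacharyya, J. Eschmeier and J. Sarkar, \emph{Characteristic function of a pure commuting contractive tuple}, Integral Equations Operator Theory 53 (2005), 23--32.

\bibitem{BJ} T. Bhattacharyya and A. Jindal, \emph{Kernels with complete Nevanlinna-Pick factors and the characteristic function}, arXiv:2307.10595.

\bibitem{CHS} R. Clou\^atre, M. Hartz and D. Schillo, \emph{A Beurling-Lax-Halmos theorem for spaces with a complete Nevanlinna-Pick factor}, Proc. Amer. Math. Soc. 148 (2020), 731--740.

\bibitem{Es} J. Eschmeier, \emph{Bergman inner functions and $m$-hypercontractions}, J. Funct. Anal. 275 (2018), 73--102; arXiv:1706.04874.

\bibitem{GLTZ} C. Gu, S. Luo, G. Tsikalas and M. Zhou, \emph{When do kernels admit characteristic functions?}, arXiv:2607.27799.

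\bibitem{MV} V. M\"uller and F.-H. Vasilescu, \emph{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

\bibitem{Ol} A. Olofsson, \emph{A characteristic operator function for the class of $n$-hypercontractions}, J. Funct. Anal. 236 (2006), 517--545.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\end{thebibliography}

\end{document}
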